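\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{float,algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Ub}{\mathcal{U}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\mathsf{SELECT}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}

\title{A short proof of the near-linear bound\\ for explorable heap selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In explorable heap selection, an agent walks along the edges of an infinite binary heap and must find its $n$th smallest value. Borst, Dadush, Huiberts and Kashaev proved that this can be done in expected time $O(n\log(n)^3)$ and space $O(\log n)$ against an oblivious adversary. We give a simpler, self-contained proof of their theorem. In our algorithm, a recursive call reports its progress while it runs, and its caller inspects every second report. This removes the doubling search of the original algorithm, and with it the most delicate part of the analysis. The running time follows from two short inductions: in expectation there are $O(\log(n)^2)$ reports, and each takes $O(n\log n)$ time to produce.
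\end{abstract}

\section{Introduction}

\emph{Explorable heap selection} asks for the $n$th smallest value in a binary min-heap that can only be inspected by walking through it. An agent starts at the root, sees the value of the node on which it stands, and pays for every edge that it crosses. Visiting the nodes in increasing order of value can cost $\Theta(n^2)$, because consecutive values may lie far apart.

Karp, Saks and Wigderson~\cite{KSW86} introduced the problem and solved it in time $n\cdot\exp(O(\sqrt{\log n}))$. Borst, Dadush, Huiberts and Kashaev~\cite{BDHK25} reduced the expected time to $O(n\log(n)^3)$, using $O(\log n)$ space. We reprove their theorem, with the same bounds and in the same model, by means of a variant of their algorithm that is easier to analyze. The proof does not rely on any result from these papers.

\paragraph{Motivation}
The problem models node selection in branch-and-bound when memory is scarce or when moving between distant subproblems is expensive~\cite{KSW86,BDHK25}. It is natural to solve it by recursing on subtrees, but one does not know how many of the $n$ smallest values a given subtree holds. Guessing this number by doubling can overshoot by a factor of two, which is unaffordable over $\log n$ levels of recursion. In~\cite{BDHK25}, the guesses are carefully truncated, and a probabilistic case analysis shows that the overshoot is offset by values found without recursion. This feeds into a running time bound with two parameters, the target rank and the number of values already found.

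Our observation is that no guess is needed. Every recursive call can be given the same target $\lceil n/2\rceil$ and be stopped once it is seen to have gone too far. The recursive work is then charged to disjoint parts of the tree, whose sizes simply add up.

\paragraph{Related work}
The closest work is~\cite{BDHK25}, which contains the only earlier proof of the theorem that we know of. We keep its outer structure: find half of the values, repeatedly process a random subtree hanging below them, and rule out other subtrees using a lower and an upper bound on the answer. The fact that $O(\log n)$ subtrees are processed in expectation is also due to~\cite{BDHK25}. We prove it by the classical random-order argument (see~\cite{Sei93,Cha99}) in place of a martingale. Recursing below a known subtree and classifying values by randomized binary search both go back to~\cite{KSW86}.

What we add is the use of interruptible calls and the count of their reports. Passing every second item to the next level is itself an old device, used for example in selection with limited storage~\cite{MP80} and in fractional cascading~\cite{CG86}.

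When the heap allows random access, selection takes linear time~\cite{Fre93}. For an agent with $O(\log n)$ space, \cite{BDHK25} also gives an $\Omega(n\log n/\log\log n)$ lower bound, which we do not revisit.

\paragraph{Outline}
Section~\ref{sec:problem} fixes the model and the notation. Section~\ref{sec:algorithm} contains the algorithm and its analysis.

\section{The explorable heap selection problem}
\label{sec:problem}

A \emph{heap} is an infinite rooted tree $T$ in which every node $w$ has a left child, a right child and a real value $\val(w)$. The values are distinct and increase from parent to child. They are fixed before the algorithm starts, that is, the adversary is oblivious.

As in~\cite{BDHK25}, a value or an $O(\log n)$-bit integer occupies $O(1)$ space, and the position of the agent occupies none. Crossing an edge, comparing two values, updating a counter and drawing a uniformly random index each take $O(1)$ time. We use the following notation.
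\begin{itemize}
\item $\opt^T(n)$ is the $n$th smallest value in $T$.
\item $T^{(u)}$ is the heap formed by a node $u$ and its descendants.
\item $T_x$ is the set of nodes of $T$ with value at most $x$. It is closed under taking parents.
\item Logarithms are binary, and $H_m=\sum_{i=1}^m 1/i$, so that $H_m\le 1+\log m$ for $m\geq 1$.
\end{itemize}

To \emph{traverse} $T_x$ is to run a depth-first search from the root of $T$ that backs up at every value above $x$. This visits the nodes of $T_x$ and their children in $O(|T_x|+1)$ time. It needs no stack, and hence only $O(1)$ space: the agent recognizes the root of $T$ by its value, and after moving up it can tell which child it came from by comparing values. To sample uniformly from a set of nodes recognized during a traversal, we count them, draw a random index, and traverse again.

\section{A simpler algorithm}
\label{sec:algorithm}

We prove the main theorem of~\cite{BDHK25}.

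\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, for every heap $T$ and every $n\ge2$, finds $\opt^T(n)$ in expected time $O(n\log(n)^3)$ using $O(\log n)$ space.
\end{theorem}

The algorithm is a recursive procedure $\proc{Sweep}(T,n)$. Consider a call with $n\ge 2$, let $v$ be the root of $T$, and put
\[
x^*=\opt^T(n),\qquad h=\lceil n/2\rceil<n .
\]
A number is \emph{low} if it is smaller than $x^*$, and \emph{high} otherwise. The call keeps two local variables, initially $\Lb=\val(v)$ and $\Ub=\infty$. The interval $(\Lb,\Ub)$ only shrinks, and at all times
\begin{equation}
\label{eq:invariant}
\Lb<x^*\le \Ub .
\end{equation}

The call first computes $\Lb_0=\opt^T(h)$ and raises $\Lb$ to this value. The $h+1$ nodes outside $T_{\Lb_0}$ whose parent is in $T_{\Lb_0}$ form the \emph{frontier} $R$. Thus $T$ is partitioned into $T_{\Lb_0}$ and the subtrees $T^{(r)}$ with $r\in R$. A node $r\in R$ is \emph{active} if $T^{(r)}$ has a value in $(\Lb,\Ub)$. The call repeatedly picks a random active node and explores its subtree until the node is inactive. When none is left, $\Ub$ is the answer.

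\subsection{Subroutines}

The following three procedures act on the variables of the current call. Each uses $O(1)$ space, and starts and ends with the agent at $v$. Note that the agent can walk from $v$ to a node $r\in R$ in $O(n)$ time by traversing $T_{\Lb_0}$ until it sees $\val(r)$. The way back has at most $h$ edges.

\paragraph{The procedure Test}
A number $x$ is low exactly when $|T_x|<n$. The procedure $\proc{Test}(x)$ decides this in $O(n)$ time by traversing $T_x$, giving up once it has counted $n$ nodes. It sets $\Lb\gets\max(\Lb,x)$ if $x$ is low, and $\Ub\gets\min(\Ub,x)$ if $x$ is high. The bounds are changed in no other way, so \eqref{eq:invariant} is maintained.

\paragraph{The procedure Pick}
This procedure returns a uniformly random active node, or finds that there is none. If $T^{(r)}$ has a value in $(\Lb,\Ub)$, then a topmost node of $T^{(r)}$ with such a value has its parent in $T_\Lb$. So a traversal of $T_\Lb$ recognizes all active nodes, provided that it remembers the last frontier node that it entered. Frontier nodes are identified by comparing values with $\Lb_0$. Since $|T_\Lb|<n$, the procedure takes $O(n)$ time.

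\paragraph{The procedure Settle}
The procedure $\proc{Settle}(r)$ is a randomized binary search: while $T^{(r)}$ has a value in $(\Lb,\Ub)$, it applies \proc{Test} to a uniformly random such value. Each test removes the tested value from the interval, and at the end $r$ is inactive. We only call it when $|T^{(r)}_{\Ub}|\le h$. A value can then be sampled by traversing $T^{(r)}_\Ub$, so each iteration takes $O(n)$ time.

\subsection{The main algorithm}

We run \proc{Sweep} as a coroutine. The instruction \textbf{report} hands a value to the caller and suspends the call, keeping its variables. The caller may later resume the call or discard it. A \emph{step} of a call runs from its start or resumption to its next report or its return. Every step begins and ends at the root of the call's own heap. The outermost call is resumed until it returns, and its reports are ignored.

\begin{algorithm}[H]
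\caption{The \proc{Sweep} procedure}
\begin{algorithmic}[1]
\Procedure{Sweep}{$T,n$} \Comment{$v$ is the root of $T$}
  \State \textbf{if} $n=1$ \textbf{then return} $\val(v)$
  \State $h\gets\lceil n/2\rceil$; \ $\Lb\gets\val(v)$; \ $\Ub\gets\infty$
  \State $\proc{Follow}(v)$; \ $\Lb_0\gets\Lb$
  \While{\proc{Pick} finds an active node $r$}
    \State $\proc{Follow}(r)$
    \State $\proc{Settle}(r)$; \ \textbf{report} $\Lb$
  \EndWhile
  \State \Return $\Ub$
\EndProcedure
\Statex
\Statex $\proc{Follow}(u)$ abbreviates the following lines, which are part of the same call.
\State create the call $S=\proc{Sweep}(T^{(u)},h)$, without running it yet
\Repeat
  \State walk to $u$, run two steps of $S$ (one if the first returns), and walk back to $v$
  \State $y\gets$ the last value that $S$ reported or returned
  \State $\proc{Test}(y)$; \ \textbf{report} $\Lb$
\Until{$y$ is high or $S$ has returned}
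\State discard $S$, together with its suspended subcalls
\end{algorithmic}
\end{algorithm}

\subsection{Proof of correctness}

\begin{theorem}
\label{thm:correct}
For all outcomes of the random choices, $\proc{Sweep}(T,n)$ terminates and returns $\opt^T(n)$. Its reports are nondecreasing and smaller than this value.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Every report is the current value of $\Lb$, which is low and never decreases.

In $\proc{Follow}(v)$, every $y$ is at most $\opt^T(h)$ and hence low. So $S$ runs until it returns, and $\Lb_0=\opt^T(h)$, as intended.

In $\proc{Follow}(r)$ with $r\in R$, every $y$ is at most $z=\opt^{T^{(r)}}(h)$. The value $z$ is high, since $T_z$ contains the $h$ nodes of $T_{\Lb_0}$ and $h$ nodes of $T^{(r)}$. So the last $y$ is high whether or not $S$ returns, and afterwards $\Ub\le z$. This gives the precondition of $\proc{Settle}(r)$, which makes $r$ permanently inactive. Each frontier node is therefore picked at most once, and the while loop ends. At that point no value of $T$ lies in $(\Lb,\Ub)$, so $\Ub=x^*$ by \eqref{eq:invariant}.
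\end{proof}

\subsection{Running time analysis}

We bound the number of steps in Lemma~\ref{lem:reports} and the cost of a step in Lemma~\ref{lem:step}. Both use the following fact, which covers the while loop as well as \proc{Settle}.

\begin{lemma}
\label{lem:rounds}
Fix a number $x^*$ and sets $X_1,\dots,X_m\subseteq\mathbb{R}$. Consider a process that maintains an interval $(\Lb,\Ub)$ satisfying \eqref{eq:invariant}. While some of the sets meet the interval, it picks one of those uniformly at random and shrinks the interval, in any way, until it misses that set. Then the expected number of picks is at most $2H_m$.
\end{lemma}

\begin{proof}
A set that misses the interval does so forever. We may therefore generate the picks by scanning the sets in a uniformly random order and skipping those that miss the current interval.

Suppose that the $i$th set in this order is picked. It has an element $x\in(\Lb,\Ub)$, while the earlier sets have none. If $x$ is low, it is larger than all low elements of the earlier sets. If $x$ is high, it is smaller than all their high elements. Among any $i$ sets, at most one has a low element larger than all low elements of the others, and at most one has a high element smaller than all high elements of the others. Given which sets fill the first $i$ positions, each is equally likely to be the $i$th. So the $i$th set is picked with probability at most $2/i$, and we sum over $i$.
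\end{proof}

The next lemma is the core of the proof. It bounds the number of reports below any threshold, in proportion to the number of nodes below that threshold. This is why a call need not know where it will be stopped.

\begin{lemma}
\label{lem:reports}
Let $j=\lceil\log n\rceil$, and let $\lambda$ be any fixed number for which $T_\lambda$ is finite. The expected number of reports of $\proc{Sweep}(T,n)$ with value at most $\lambda$ is at most
\[
36\,j^2\,|T_\lambda|/2^j .
\]
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ there are no reports. Let $j\ge1$, and note that $\lceil\log h\rceil=j-1$. Call a report \emph{forwarded} if it is made in an iteration of some $\proc{Follow}(u)$ other than its last, and \emph{extra} otherwise. Throughout, we count only reports with value at most $\lambda$.

\emph{Forwarded reports.} In an iteration that makes a forwarded report, the subcall makes two reports $y'\le y$, and $y$ is low. The forwarded value is then $\Lb\ge y$. Hence the counted forwarded reports are at most half as many as the counted reports of the subcalls.

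There is one subcall on $T$ and at most one on each $T^{(r)}$. Each uses fresh randomness, and discarding it early only removes reports, so the induction hypothesis applies. For $T^{(r)}$ we use the threshold $\lambda$. For the subcall on $T$, whose reports are all below $\Lb_0$, we use the threshold $\min(\lambda,\Lb_0)$. Since
\[
|T_{\min(\lambda,\Lb_0)}|+\sum_{r\in R}|T^{(r)}_\lambda|=|T_\lambda| ,
\]
the expected number of counted forwarded reports is at most
\[
\tfrac12\cdot 36\,(j-1)^2\,|T_\lambda|/2^{j-1}=36\,(j-1)^2\,|T_\lambda|/2^j .
\]

\emph{Extra reports.} There is one at the end of $\proc{Follow}(v)$, and there are two for each iteration of the while loop. By Lemma~\ref{lem:rounds}, applied to the value sets of the $h+1\le 2^j$ subtrees $T^{(r)}$, their expected number is at most $1+4(1+j)\le 9j$. All of them are at least $\Lb_0$, so none is counted if $\lambda<\Lb_0$. If $\lambda\ge\Lb_0$, then $|T_\lambda|\ge h\ge 2^j/4$. In both cases they contribute at most $36\,j\,|T_\lambda|/2^j$ in expectation.

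The lemma follows because $(j-1)^2+j\le j^2$.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $j=\lceil\log n\rceil$. Conditioned on everything that precedes it, a step of $\proc{Sweep}(T,n)$ takes expected time at most $C(j+1)2^j$, including the time spent in subcalls. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Every iteration of \proc{Follow} and every execution of \proc{Settle} is closed by a report. A step is therefore of one of two kinds.
\begin{itemize}
\item It executes \proc{Settle} once and runs no step of a subcall. Apply Lemma~\ref{lem:rounds} to the at most $h$ values of $T^{(r)}$ that lie in $(\Lb,\Ub)$ when the step begins, viewed as singletons. The expected number of tests is at most $2H_h$, so the expected time is $O((j+1)2^j)$.
\item It runs at most two steps of a subcall and does $O(2^j)$ other work: besides bookkeeping, at most one \proc{Pick}, one walk to $u$ and back, and one \proc{Test}.
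\end{itemize}
Let $C$ exceed both hidden constants and the cost of a call with $n=1$. Steps of the first kind satisfy the bound directly. For the second kind, the induction hypothesis bounds the expected time by $2\cdot Cj2^{j-1}+C2^j=C(j+1)2^j$.
\end{proof}

\begin{theorem}
\label{thm:time}
For $n\ge2$, the expected running time of $\proc{Sweep}(T,n)$ is $O(n\log(n)^3)$.
\end{theorem}

\begin{proof}
Let $j=\lceil\log n\rceil$ and let $K$ be the number of steps, which is one more than the number of reports. All reports are below $x^*$, and $|T_{x^*}|=n\le 2^j$. So Lemma~\ref{lem:reports} with $\lambda=x^*$ gives $\Exp[K]\le 1+36j^2$. Whether there is an $i$th step is decided before that step begins. By Lemma~\ref{lem:step}, the expected total time is thus at most
\[
\sum_{i\ge1}\Pr[K\ge i]\cdot C(j+1)2^j\le(1+36j^2)\,C(j+1)2^j=O(n\log(n)^3).\qedhere
\]
\end{proof}

\subsection{Space complexity analysis}

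\begin{theorem}
\label{thm:space}
For $n\ge2$, the procedure $\proc{Sweep}(T,n)$ uses $O(\log n)$ space.
\end{theorem}

\begin{proof}
A call has at most one running or suspended subcall at a time, and the subcall's value of $\lceil\log n\rceil$ is smaller by one. So the existing calls form a stack of height at most $\lceil\log n\rceil+1$. Each stores $n$, $h$, $\val(v)$, $\val(u)$, $\Lb_0$, $\Lb$, $\Ub$, $y$ and its place in the code, and its subroutines use $O(1)$ further space. No path has to be stored in order to resume a subcall, since it resumes at its root $u$, which the caller finds from $\val(u)$.
\end{proof}

Theorems~\ref{thm:correct}, \ref{thm:time} and~\ref{thm:space} together prove Theorem~\ref{thm:main}.

\end{document}
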